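\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Invariant manifolds and positive finite-gap solutions of the Bogoyavlensky chains.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized invariant manifolds are considered for the Bogoyavlensky chain of arbitrary order $p$. For the Volterra chain ($p=1$) Habibullin and Khakimova used such a manifold to derive equations for the roots of a polynomial of degree $m$, and solved them for $m=1$. We give a manifold with two constant parameters for every $p$ and solve the Cauchy problem in all cases where the variables separate, singular spectral data included. The main result concerns positive solutions of this kind. Without assuming periodicity, boundedness or genericity, we prove that their spectral curves are exactly the doubles of a strip of width $(p+1)\pi$ with horizontal slits at heights $\pi,\dots,p\pi$. All positive solutions with nonsingular data are listed.
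\end{abstract}

\section{Introduction}

A nonlinear integrable equation can be studied through its linearization. One looks for an ordinary difference equation that is compatible with the linearized equation on every solution of the nonlinear one. Such an equation is called a generalized invariant manifold, and it is a source of Lax pairs and recursion operators \cite{HKP}. We apply this notion to the Bogoyavlensky chain \cite{Narita,Itoh,Bog}
\begin{equation}\label{chain}
\dot u_n=u_n\sum_{j=1}^p(u_{n+j}-u_{n-j}),\qquad n\in\mathbb Z,\quad p\ge1 .
\end{equation}
Its linearization will be used in the potential form
\begin{equation}\label{lin}
\dot P_n=u_n\sum_{j=1}^p(P_{n+j}-P_{n-j}).
\end{equation}
If $P_n$ solves (\ref{lin}), then $\dot P_n$ solves the linearization of (\ref{chain}).

For $p=1$ Habibullin and Khakimova \cite{HK} found the manifold
\begin{equation}\label{HK1}
u_n(\tilde P_{n+1}+\tilde P_n)(\tilde P_n+\tilde P_{n-1})=\lambda\tilde P_n^2+c
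\end{equation}
and imposed the ansatz
\begin{equation}\label{HK2}
\tilde P_n=\prod_{i=1}^m(\lambda-\gamma_n^i),\qquad c=-\prod_{i=1}^{2m+1}(\lambda-e_i).
\end{equation}
They solved the resulting overdetermined system for $\gamma^i_n$ when $m=1$ and left the general case open.

For generic curves the corresponding Volterra solutions are known in other variables. Theta-function formulas go back to \cite{Veselov}, and Hone, Roberts and Vanhaecke \cite{HRV} integrated the associated maps in every genus. Adler \cite{Adler} interpreted (\ref{HK1}) as a negative flow, and Mikhailov \cite{Mikh} constructed further finite-dimensional reductions. For $p=2$, theta-function solutions on three-sheeted curves were obtained in \cite{GW}, see also \cite{WGZ}. For arbitrary $p$ the periodic problem belongs to the theory of van Moerbeke and Mumford \cite{vMM}.

As a population model, (\ref{chain}) is meaningful for $u_n>0$. For $p=1$ such solutions are described by self-adjoint Jacobi operators \cite{Teschl}. For $p\ge2$ the Lax operator is not self-adjoint. It is known that M-curves with suitably placed marked points produce positive coefficients \cite{Kr13,BCT,BBS}. Conversely, positive \emph{periodic} coefficients lead to Harnack curves \cite{KO}, and for the operator of (\ref{chain}) to sheets glued along alternating half-lines \cite{DL}. A converse for the KP equation, starting from a smooth curve, is due to Dubrovin and Natanzon \cite{DN}. To our knowledge, no converse has been established for non-periodic solutions of (\ref{chain}) with $p\ge2$. Proving it is the main purpose of this article.

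The article is arranged as follows. In \S2 we extend (\ref{HK1}) to every $p$. In \S3 we replace (\ref{HK2}) by an arbitrary finite separation of the variables $n$ and $\lambda$, and prove that it always leads to an irreducible curve with $p+1$ sheets and to data of rank one. In \S4 we solve the Cauchy problem for all such data. In particular, the system of \cite{HK} is solved for all $m$ and all $e_i$. The tools of \S3 and \S4 are those of Krichever \cite{Kr78} and of Segal and Wilson \cite{SW}; the gain is that no order and no degenerate case is left out. The main result, Proposition 7, is proved in \S5. It determines the spectral curves of all positive solutions of this type and lists the nonsingular positive solutions.

\section{An invariant manifold for the Bogoyavlensky chain.}

Let $\lambda\neq0$ and $w$ be constants, and put $x=1/\lambda$,
$$
A_n=w+P_n+\dots+P_{n+p},\qquad B_n=w+P_{n+1}+\dots+P_{n+p}.
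$$
Then (\ref{lin}) reads $\dot P_n=u_n(A_n-A_{n-p})$. Consider the equation
\begin{equation}\label{gim}
u_n\prod_{j=0}^pA_{n-j}=\lambda P_n\prod_{j=1}^pB_{n-j}.
\end{equation}
It is linear in each of $P_{n\pm p}$ and has order $2p$. For $p=1$ it becomes (\ref{HK1}) with $\tilde P_n=P_n+w/2$, $c=-\lambda w^2/4$. Solved for $u_n$, it is a Miura-type substitution; related substitutions appear in \cite{Svinin,Adler16}.

We work on the open part of (\ref{gim}) where $P_n,A_n,B_n\ne0$. Define $f_n$, $f_n^*$ by $f_0=1$, $f_{n+1}/f_n=B_n/A_n$, $f_n^*=A_n/f_n$. Then (\ref{gim}) gives
\begin{equation}\label{prod}
A_n=f_nf_n^*,\qquad B_n=f_{n+1}f_n^*,\qquad P_n=xu_nf_{n-p}f_n^*.
\end{equation}
The identities $A_n-B_n=P_n$ and $A_n-B_{n-1}=P_{n+p}$ turn into
\begin{equation}\label{rec}
f_{n+1}=f_n-xu_nf_{n-p},\qquad f^*_{n-1}=f^*_n-xu_{n+p}f^*_{n+p}.
\end{equation}
Hence $C_n=f_nf^*_{n-p-1}$ satisfies
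\begin{equation}\label{C}
\lambda(C_{n+1}-C_n)=u_n(A_n-A_{n-p}).
\end{equation}
By virtue of (\ref{lin}), therefore, $\dot A_n=\lambda(C_{n+p+1}-C_n)$ and $\dot B_n=\lambda(C_{n+p+1}-C_{n+1})$. With $\alpha_n=\lambda f_{n+p}/f_n$ and $\beta_n=\lambda f^*_{n-p}/f^*_n$ we obtain from (\ref{prod}), (\ref{rec})
$$
\frac{\dot P_n}{P_n}=\alpha_{n-p}-\beta_n,\qquad
\frac{\dot B_n}{B_n}=\alpha_{n+1}-\beta_n,\qquad
\frac{\dot A_n}{A_n}=\alpha_n-\beta_n+u_n-u_{n+p}.
$$
In the logarithmic derivative of (\ref{gim}) all $\alpha_j$ and $\beta_j$ cancel. What remains is $\dot u_n/u_n=\sum_{j=0}^p(u_{n-j+p}-u_{n-j})$, which is (\ref{chain}). We have proved the following statement.

\medskip
{\bf Proposition 1.} For every $p$, equations (\ref{lin}) and (\ref{gim}) are compatible if and only if $u_n$ solves (\ref{chain}).

\section{Separated variables and the spectral curve.}

From now on all $u_n$ are nonzero, $w=1$, and $x$ is a formal variable. We write $[\,\cdot\,]_0$ for the constant term of a Laurent series. Iteration shows that (\ref{gim}) has a unique solution in $x\C[[x]]$,
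\begin{equation}\label{series}
P_n=\sum_{k\ge1}h_n^{(k)}x^k,\qquad h_n^{(1)}=u_n ,
\end{equation}
where $h_n^{(k)}$ is a homogeneous polynomial of degree $k$ in finitely many $u_i$. Accordingly $f_n,f_n^*\in1+x\C[[x]]$, and
$$r_n:=f_{n+1}/f_n=1-u_nx+O(x^2).$$

If $u$ solves (\ref{chain}), the series (\ref{series}) solves (\ref{lin}). Indeed, by Proposition 1 the difference $\delta_n$ of the two sides of (\ref{lin}) satisfies the linearization of (\ref{gim}) at fixed $u$. This expresses $\delta_n$ as $P_n=O(x)$ times a combination of the $\delta_i$ over $\C[[x]]$, so $\delta_n=0$. Thus the coefficients of $u_n(A_n-A_{n-p})$ are higher symmetries of the chain.

We say that $u$ is of \emph{finite type} if the series $P_n$, $n\in\mathbb Z$, span a finite-dimensional space over $\C$. In other words, $P_n$ is a finite sum of products of a function of $n$ and a series in $x$. The ansatz (\ref{HK2}) is a special case, see \S4.3.

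\medskip
{\bf Proposition 2.} (a) Every solution of the first equation (\ref{rec}) in $\C[[x]]$ equals $f_n$ times a series independent of $n$.

(b) The series $f_0,\dots,f_p$ are linearly independent over $\C(\lambda)$.

(c) The coefficient $J_k(n,j)$ of $x^k$ in $f_nf_j^*$ vanishes if $pk<n-j\le(p+1)k$.

\medskip
{\bf Proof.} (a) Modulo $x$ a solution is constant in $n$. Subtract a constant multiple of $f_n$, divide by $x$ and repeat.

(b) Let $\sum_{j=0}^p c_j(\lambda)f_j=0$ with polynomial $c_j$. The rule $\lambda^kf_{n+1}=\lambda^kf_n-u_n\lambda^{k-1}f_{n-p}$ replaces a term $\lambda^kf_j$ by two terms in which $j-pk$ is smaller by one. It therefore transforms the sum into $\sum_kc'_k\lambda^kf_{s+pk}$ with a single $s$ and constant $c_k'$. These terms have different orders at $x=0$, so all $c_k'=0$. The transformation used only the recurrence, so $\sum c_jy_j=0$ for each of its solutions $y$ over $\C(\lambda)$. The values $y_0,\dots,y_p$ are arbitrary, hence $c_j=0$.

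(c) For $k=1$ use $f_{j+p+1}f_j^*=A_jr_j\cdots r_{j+p}=1+O(x^2)$. By (\ref{rec}),
\begin{align*}
J_k(n,j)-J_k(n+1,j)&=u_nJ_{k-1}(n-p,j),\\
J_k(n,j)-J_k(n,j-1)&=u_{j+p}J_{k-1}(n,j+p).
\end{align*}
By induction, for $k\ge2$ the polynomial $J_k(n,j)$ in the indeterminates $u_i$ is the same throughout the indicated band. So it is shift invariant. It involves finitely many variables and is homogeneous of positive degree, hence it is zero. $\square$

\medskip
Introduce the spaces $W_n=\operatorname{span}_\C\{\lambda^kf_{n+pk}:k\ge0\}$. Comparing orders and using (\ref{rec}), we get
\begin{equation}\label{W}
\C((x))=W_n\oplus x\C[[x]],\qquad W_n=\C f_n\oplus\lambda W_{n+p}=\C f_n\oplus\lambda W_{n+p+1}.
\end{equation}
Proposition 2(c) gives
\begin{equation}\label{orth}
[\lambda vf^*_{n-p-1}]_0=0,\qquad v\in W_n.
\end{equation}
Let $\cR$ be the ring of all $\mu\in\C((x))$ such that $\mu W_n\subset W_n$ for every $n$. By (\ref{W}), each nonconstant element of $\cR$ has a pole at $x=0$. Let $d$ be the dimension of the span of the series $A_n-A_{n-p}$, that is, the number of higher symmetries that are independent at $u$.

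\medskip
{\bf Proposition 3.} The following conditions are equivalent:

(i) $u$ is of finite type;

(ii) for some polynomial $Q(\lambda)\ne0$ with $Q(0)=0$ the stationary equation
\begin{equation}\label{stat}
[Q\,(A_n-A_{n-p})]_0=0,\qquad n\in\mathbb Z,
\end{equation}
holds;

(iii) $\cR\ne\C$.

\noindent Under these conditions the span $K$ of the $f_n$ over $\C(\lambda)$ is a field of degree $p+1$ over $\C(\lambda)$, and it contains all $P_n$ and $f_n^*$. Let $\Gamma$ be its compact Riemann surface, $g$ the genus, and $\infty\in\Gamma$ the simple pole of $\lambda$ defined by $K\subset\C((x))$. Then $\cR$ lies in the ring $\cO$ of functions regular on $\Gamma\setminus\infty$, and $\dim\cO/\cR=d-g$.

\medskip
{\bf Proof.} If (i) holds, the functionals $[\lambda^k\,\cdot\,]_0$, $k\ge1$, are dependent on the span of the $P_n$. This gives (ii).

Next we show that $Q$ satisfies (\ref{stat}) if and only if $\cR$ contains an element $\mu=Q+O(x)$. Write $Qf_n=v_n+\varepsilon_n$ with $v_n\in W_n$ and $\varepsilon_n=\varepsilon'_nx+O(x^2)$. By (\ref{orth}), $\varepsilon_n'=[\lambda QC_n]_0$. So by (\ref{C}) equation (\ref{stat}) says that $\varepsilon_n'$ does not depend on $n$. This is the case if $\mu$ exists, because then $\varepsilon_n=(Q-\mu)f_n$. Conversely, the series
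$$\lambda(v_n-v_{n+1})-u_nv_{n-p}=\lambda(\varepsilon_{n+1}-\varepsilon_n)+u_n\varepsilon_{n-p}$$
lies in $W_{n-p}$ and equals $\varepsilon'_{n+1}-\varepsilon_n'+O(x)$. Under (\ref{stat}) it vanishes. By Proposition 2(a), $\varepsilon_n=\varepsilon f_n$. Then $\mu=Q-\varepsilon$ satisfies $\mu f_n\in W_n$ for all $n$, so $\mu\in\cR$. Thus (ii) and (iii) are equivalent.

Take such a $\mu$ and put $l=\deg Q$. We have
\begin{equation}\label{mu}
\mu f_n=\sum_{j=0}^lm_{n,j}\lambda^jf_{n+pj}.
\end{equation}
The $m_{n,j}$ are determined by $Q$. They are polynomials in finitely many $u_i$ and depend on $n$ only through the shift. The same holds for the coefficients of $\mu$.

By (\ref{W}), $W_n$ is a free $\C[\mu]$-module of rank $l$. So $E_n=\C(\mu)W_n$ has dimension $l$ over $\C(\mu)$, and $\lambda E_{n+p}=E_n=\lambda E_{n+p+1}$. Hence $E_n=E$ is independent of $n$ and $\lambda E=E$. It follows that $\lambda$ and $\mu$ are algebraically dependent and $E\supset\C(\lambda,\mu)$. The elements $1,\lambda,\dots,\lambda^{l-1}$ are independent over $\C(\mu)$, since their orders differ modulo $l$. Therefore $E=\C(\lambda,\mu)$. The space $K\subset E$ contains $1$ and is stable under $\mu$, so $K=E$. Its degree over $\C(\lambda)$ is $p+1$ by Proposition 2(b).

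The function $\mu$ has degree $l$ on $\Gamma$, so $\infty$ is its only pole. This proves $\cR\subset\cO$. The principal parts of elements of $\cO$ have codimension $g$ in $\lambda\C[\lambda]$, by the Weierstrass gap theorem. Those of $\cR$ have codimension $d$, by (\ref{stat}). Hence $\dim\cO/\cR=d-g$.

It remains to prove (i). Put $F_n=(f_{n-p},\dots,f_n)^T$ and write (\ref{rec}) as $F_{n+1}=T_nF_n$. Expressing the right-hand side of (\ref{mu}) through $F_n$ by the forward recurrence, we get
\begin{equation}\label{Lax}
M_nF_n=\mu F_n,\qquad M_{n+1}T_n=T_nM_n.
\end{equation}
The entries of $M_n$ are polynomials in $\lambda^{\pm1}$ and finitely many $u_i$. Its characteristic polynomial $\chi(\lambda,\cdot)$ is the minimal polynomial of $\mu$, and so is irreducible. The row
$$G_n=(-xu_nf_n^*,\dots,-xu_{n+p-1}f^*_{n+p-1},\,f^*_{n-1})$$
satisfies $G_{n+1}T_n=G_n$ and $G_nF_n=B_{n-1}-P_n-\dots-P_{n+p-1}=1$. The rows $G_nM_n$ satisfy the same recurrence, and their pole orders are bounded. Modulo $x$, every solution of this recurrence in $\C[[x]]$ is $(0,\dots,0,\mathrm{const})$. As in Proposition 2(a), $G_nM_n$ is a multiple of $G_n$, and the factor must be $\mu$. Consequently
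$$F_nG_n=\operatorname{adj}(\mu-M_n)/\chi_\mu(\lambda,\mu).$$
The upper left entry is $-P_n$. So $\chi_\mu P_n$ is a polynomial in $\lambda^{\pm1},\mu$ of bounded degree. This gives (i) and $P_n,f_n^*\in K$. $\square$

\medskip
We call $u$ \emph{nonsingular} if $\cR=\cO$. Since $d\ge g$ always, it suffices for this that $d\le g$.

\section{Explicit solutions.}

Cut $\Gamma$ along canonical cycles. Let $\omega_1,\dots,\omega_g$ be the normalized holomorphic differentials, $\Ab(q)=\int_\infty^q\omega=Ux+O(x^2)$ the Abel map, $\theta$ the theta function and $\mathcal K$ the vector of Riemann constants. Let $\Omega=\lambda+\Omega_1x+\dots$ be the normalized integral of the second kind whose only pole is $\infty$. Its second periods are $-2\pi iU$.

We use Riemann's theorem \cite{Fay} in the following form. One has $\theta(Z)\ne0$ if and only if $Z\equiv\Ab(\cD)+\mathcal K$ for a nonspecial effective divisor $\cD$ of degree $g$ not containing $\infty$. In that case $\cD$ is the zero divisor of $\theta(\Ab(q)-Z)$. For a divisor $D$ on $\Gamma\setminus\infty$ we put
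$$\cL(D)=\{v\in K:(v)+D\ge0\ \text{on}\ \Gamma\setminus\infty\}.$$

\subsection{Solution of the Cauchy problem.}

Let $u(0)$ be of finite type and fix $n$. The $\C[\mu]$-module $W_n$ is finitely generated, so $W_n\subset\cL(D)$ for some $D$. Adding generic points to $D$, we make $\theta(Z)\ne0$ for $Z=\Ab(D)+\mathcal K$. Put $N=\deg D-g$. There is a function $\phi=x^N(1+O(x))$ with divisor $\cD-D+N\infty$.

The orders of vanishing at $\infty$ that occur in $\cL(D)$ are exactly the integers $\le N$. So $W_n$ has codimension $N$ in $\cL(D)$, and the quotient is annihilated by a polynomial in $\mu$. Hence $W_n$ is the common kernel of $N$ functionals $\ell_1,\dots,\ell_N$, each a combination of finitely many Laurent coefficients at points of $\Gamma\setminus\infty$. Set
\begin{gather*}
\Phi(t,q)=\phi(q)\,e^{t\Omega(q)}\,\frac{\theta(\Ab(q)-Z-tU)\,\theta(Z)}{\theta(\Ab(q)-Z)\,\theta(Z+tU)},\\
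\tau_n(t)=\theta(Z+tU)\operatorname{Wr}(\ell_1\Phi,\dots,\ell_N\Phi),
\end{gather*}
where $\operatorname{Wr}$ is the Wronskian in $t$, equal to $1$ if $N=0$.

\medskip
{\bf Proposition 4.} For any initial data of finite type, the unique solution of (\ref{chain}) analytic at $t=0$ is
\begin{equation}\label{cauchy}
u_n(t)=u_n(0)+\left.\partial_s\log\frac{\tau_{n+1}(s)}{\tau_n(s)}\right|_{s=0}^{s=t}.
\end{equation}
For all $t$ outside a countable set it is of finite type, with the same $\mu$.

\medskip
{\bf Proof.} The function $\Phi$ is single-valued in $q$. Consider the functions $v$ that are meromorphic on $\Gamma\setminus\infty$, have $(v)+D\ge0$ there, and for which $e^{-t\lambda}v$ is meromorphic at $\infty$. If $\theta(Z+tU)\ne0$, they have the basis
$$\partial_t^j\Phi=e^{t\lambda}\lambda^{j-N}(1+\xi x+\dots),\quad j\ge0,\qquad \xi=\mathrm{const}+\Omega_1t-\partial_t\log\theta(Z+tU).$$
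Indeed, after subtracting a combination of these from $v$, the ratio $v/\Phi$ vanishes at $\infty$ and its poles lie in a nonspecial divisor of degree $g$, so it is zero.

Let $W_n(t)$ be the common kernel of the $\ell_i$ in this space. If the Wronskian is nonzero, $W_n(t)$ contains no nonzero element of the form $e^{t\lambda}O(x)$, and conversely. By (\ref{W}) this holds at $t=0$, hence for generic $t$. The space $W_n(t)$ contains
$$\Psi_n=\frac{\operatorname{Wr}(\ell_1\Phi,\dots,\ell_N\Phi,\Phi)}{\operatorname{Wr}(\ell_1\Phi,\dots,\ell_N\Phi)}=e^{t\lambda}(1+\xi_nx+\dots),$$
where $\xi_n=\mathrm{const}_n+\Omega_1t-\partial_t\log\tau_n$. At $t=0$ we have $\Psi_n=f_n$.

Finitely many Laurent coefficients at points of $\Gamma\setminus\infty$ can always be matched by an element of $K$ with no other poles there. Therefore the inclusions $\lambda W_{n+p}\subset W_n$, $\lambda W_{n+p+1}\subset W_n$ and $\mu W_n\subset W_n$ hold for $W_n(t)$ as well. With $u_n=\xi_n-\xi_{n+1}$, which is (\ref{cauchy}), we obtain
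$$\lambda(\Psi_n-\Psi_{n+1})=u_n\Psi_{n-p},\qquad \dot\Psi_n=\lambda\Psi_{n+p}+(u_n+\dots+u_{n+p-1})\Psi_n.$$
In each case the difference of the two sides lies in $W_{n-p}(t)$ or $W_n(t)$ and is $e^{t\lambda}O(x)$, so it vanishes. Differentiating the first equation by means of the second gives (\ref{chain}).

The spaces (\ref{W}) of the sequence $u(t)$ are $W_n(t)/\Psi_0$, so they are stable under $\mu$. Uniqueness holds because (\ref{chain}) determines all Taylor coefficients. $\square$

\subsection{Construction of the nonsingular solutions.}

Take a compact Riemann surface $\Gamma$ and a function $\lambda$ of degree $p+1$ with a marked simple pole $\infty$. List the zeros of $\lambda$, with multiplicity and in any order, as a sequence $a_n$ of period $p+1$. List the other poles as a sequence $b_n$ of period $p$. Choose an effective divisor $\cD_0$ of degree $g$ and put
$$Z_0=\Ab(\cD_0)+\mathcal K,\qquad Z_{n+1}=Z_n+\Ab(a_{n+1})-\Ab(b_n).$$
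We require $\theta(Z_n)\ne0$ for all $n$. Let $\cD_n$ be the zero divisor of $\theta(\Ab(q)-Z_n)$. Let $\eta_n$ be the normalized differential of the third kind with residues $1$ at $a_{n+1}$ and $-1$ at $b_n$.

\medskip
{\bf Proposition 5.} The nonsingular sequences correspond bijectively to these data, taken up to isomorphism. The corresponding solutions are
\begin{gather}
u_n(t)=\frac{\eta_n}{dx}(\infty)+\partial_t\log\frac{\theta(Z_{n+1}+tU)}{\theta(Z_n+tU)},\label{theta}\\
-P_n\frac{d\lambda}{\lambda}=\eta_n+\sum_{i=1}^g\omega_i\,\partial_i\log\frac{\theta(Z_{n+1}+tU)}{\theta(Z_n+tU)},\label{Ptheta}
\end{gather}
where $\partial_i$ is the derivative in the $i$th argument of $\theta$.

\medskip
{\bf Proof.} Let $u$ be nonsingular. Then $W_n$ is a fractional ideal of $\cO$, so $W_n=\cL(D_n)$. By the Riemann--Roch theorem, the first relation (\ref{W}) means that $\deg D_n=g$ and $\theta(\Ab(D_n)+\mathcal K)\ne0$. Let $\Lambda$ be the divisor of $\lambda$ on $\Gamma\setminus\infty$. The other relations (\ref{W}) give
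\begin{equation}\label{D}
D_{n+p}=D_n+\Lambda-a_n,\qquad D_{n+p+1}=D_n+\Lambda-b_n
\end{equation}
for some points $a_n,b_n$. These points differ, because $\lambda(f_{n+p}-f_{n+p+1})=u_{n+p}f_n$.

From (\ref{D}) we get $D_{n+1}-D_n=a_{n+1}-b_n$ and $D_{n+p+1}-D_{n+p}=a_n-b_n$. Hence $a_{n+p+1}=a_n$, $b_{n+p}=b_n$ and $\Lambda=\sum_{j=0}^pa_j-\sum_{j=1}^pb_j$. Nothing cancels here, since $\lambda$ has $p+1$ zeros. Also $(f_n)=\cD_n-D_n$, so $D_0=\cD_0$.

Conversely, given the data, define $D_0=\cD_0$ and $D_{n+1}=D_n+a_{n+1}-b_n$. Then (\ref{D}) holds, and $\cL(D_n)$ contains a unique function $f_n=1+O(x)$. As in Proposition 4, these functions satisfy the first equation (\ref{rec}) with some $u_n$. If $u_n=0$, then $f_n=f_{n+1}\in\cL(D_n-b_n)=\lambda\cL(D_{n+p+1})$. This is impossible, since nonzero elements of the last space have a pole at $\infty$. Thus $u_n\ne0$, $W_n=\cL(D_n)$, and $u$ is nonsingular with the given data.

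The divisor and the normalization of $r_n$ give
$$r_n=\frac{\theta(\Ab(q)-Z_{n+1})\,\theta(Z_n)}{\theta(\Ab(q)-Z_n)\,\theta(Z_{n+1})}\exp\Bigl(-\int_\infty^q\eta_n\Bigr).$$
The coefficient of $x$ yields (\ref{theta}) at $t=0$. Proposition 4 with $N=0$ yields it for all $t$.

It suffices to prove (\ref{Ptheta}) at $t=0$. By (\ref{orth}), the residues of $vf^*_{n-p-1}d\lambda$ on $\Gamma\setminus\infty$ sum to zero for every $v\in\cL(D_n)$. So $(f^*_{n-p-1}d\lambda)\ge D_n$ there. Now (\ref{prod}) and (\ref{D}) give
$$(P_n\,d\lambda/\lambda)\ge\cD_{n-p}-a_{n+1}-b_n.$$
By Fay's identity \cite[Proposition 2.10]{Fay}, the right-hand side of (\ref{Ptheta}) has the same zeros as
$$\theta(\Ab(q)-\Ab(a_{n+1})-Z_n)\,\theta(\Ab(q)-\Ab(b_n)+Z_n).$$
Since $Z_n+\Ab(a_{n+1})\equiv Z_{n-p}$, it obeys the same divisor inequality. As $\cD_{n-p}$ is nonspecial, the two sides of (\ref{Ptheta}) are proportional. Both equal $u_n\,dx$ at $\infty$. $\square$

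\medskip
The points of $\cD_n$ are the separated variables, since their Abel image $Z_n+tU-\mathcal K$ is linear in $t$. For $g=1$, with $\infty=0$ and $\sum a_j\equiv\sum b_j$, formula (\ref{theta}) becomes
$$u_n=\zeta(t+s_{n+1})-\zeta(t+s_n)+\zeta(b_n)-\zeta(a_{n+1}),\qquad s_{n+1}=s_n+a_{n+1}-b_n,$$
where $\zeta$ is the Weierstrass function.

\subsection{The Volterra chain with arbitrary $m$.}

Let (\ref{HK1}), (\ref{HK2}) hold with all $u_n\neq0$. Put $y^2=\lambda\prod_{i=1}^{2m+1}(\lambda-e_i)$, $y\sim\lambda^{m+1}$. Then $\lambda\tilde P_n/(2y)-1/2$ lies in $x\C[[x]]$ and solves (\ref{gim}) with $w=1$. So it is the series (\ref{series}). Hence $u$ is of finite type and $K=\C(\lambda,y)$. Moreover $d\le m$, because $\deg(\tilde P_{n+1}-\tilde P_{n-1})<m$.

\medskip
{\bf Corollary of Propositions 4 and 5.} For all $m$ and $e_i$, the solutions of (\ref{lin}), (\ref{HK1}), (\ref{HK2}) that are analytic in $t$ and have $u_n(0)\ne0$ are given by (\ref{cauchy}) and $\tilde P_n=xy(1+2P_n)$. Suppose the $e_i$ are distinct and nonzero. Let $a$ be the point $\lambda=0$, let $b$ be the second point at infinity, and put $\Delta=\Ab(a)-\Ab(b)$, $\eta=\eta_0$. Then the general solution is
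$$\prod_{i=1}^m(\lambda-\gamma_n^i)\,\frac{d\lambda}{y}=\frac{d\lambda}{\lambda}-2\eta-2\sum_{i=1}^m\omega_i\,\partial_i\log\frac{\theta(Z_0+(n+1)\Delta+tU)}{\theta(Z_0+n\Delta+tU)}.$$

Indeed, in the latter case $g=m\ge d$, so (\ref{Ptheta}) applies. Conversely, for any admissible $Z_0$ the right-hand side has only the simple poles $\infty$ and $b$, with residues $-1$ and $1$. So it defines a monic polynomial of degree $m$. By (\ref{prod}), the separated variables lie over the roots of $\tilde P_n+\tilde P_{n+1}$, rather than over the roots $\gamma_n^i$ of $\tilde P_n$.

\section{Positive solutions.}

A sequence is called positive if $u_n>0$ for all $n$. We first show that positivity and finite type force uniform bounds.

\medskip
{\bf Proposition 6.} A positive sequence of finite type generates a solution defined for all real $t$, and $C^{-1}\le u_n(t)\le C$ for some constant $C$. Let $\mathcal H$ be the closure, under pointwise convergence, of the set of its translates in $n$ and $t$. Then $\mathcal H$ is compact, and all its elements are of finite type with the same triple $(\Gamma,\lambda,\infty)$.

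\medskip
{\bf Proof.} Call a series in the variables $xu_i$ \emph{extendable} if its coefficients are nonnegative integers and, along with any monomial $\mathfrak m$ divisible by $u_i$, it contains $xu_i\mathfrak m$. Sums and products preserve this property. For $\rho_n=1/r_n$ we have
$$\rho_n=\sum_{j\ge0}(xu_n\rho_{n-1}\cdots\rho_{n-p})^j,\qquad P_n=(\rho_n-1)(1+P_{n+1}+\dots+P_{n+p}).$$
Iterating these equations from $\rho=1$, $P=0$ shows that $\rho_n$ and $P_n$ are extendable.

Choose a real monic $Q=\sum_{k=1}^lQ_k\lambda^k$ with $[QP_n]_0=0$ for all $n$. Let $\mathfrak m$ be a monomial of $h_n^{(k)}$, $k<l$, and let $u_i$ be its largest factor. Then $\mathfrak m^{l/k}\le u_i^{l-k}\mathfrak m\le h_n^{(l)}$. So $H=(h_n^{(l)})^{1/l}$ satisfies $h^{(k)}_n\le N_kH^k$, where $N_k$ is the sum of the coefficients of $h_n^{(k)}$. Thus $H^l\le\sum_{k<l}|Q_k|N_kH^k$. Since $u_n\le H$, the sequence is bounded by a constant depending only on $Q$.

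The chain is locally solvable in $\ell^\infty$, analytically in $t$, and it preserves positivity. The sequence $[QP_n]_0$ solves (\ref{lin}) with zero initial data, so it stays zero. The bound therefore persists, the solution is global, and $\mathcal H$ is compact.

By Proposition 4 and continuity, $\mu$ does not depend on $t$. The stationary equation, the second relation (\ref{Lax}), and the values of the coefficients of $\mu$ and $\chi$ are polynomial identities in finitely many $u_i$. So they hold on $\mathcal H$. If an element of $\mathcal H$ had $u_n=0$, the line $\ker T_n$ would be invariant under $M_n$. Then $\chi$ would have a root in $\C(\lambda)$, contrary to its irreducibility. Compactness now gives the lower bound, and $K=\C(\lambda,\mu)$ is the same throughout $\mathcal H$. $\square$

\medskip
A \emph{slit strip} is a domain $\Sigma$ obtained from the strip $0<\im z<(p+1)\pi$ by deleting finitely many disjoint closed segments of positive length and rays. They must lie on the lines $\im z=k\pi$, $1\le k\le p$, and one of them must be a ray going to the left on the line $\im z=\pi$.

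The double $\Gamma$ of $\Sigma$ is an M-curve whose genus $g$ is the number of segments. Its ovals $X_1,\dots,X_g$ go around the segments, and $X_0$ is the outer boundary. The function $\lambda=-e^{-z}$ extends to a function of degree $p+1$ on $\Gamma$. Its zeros are the right ends of $\Sigma$ and its poles are the left ends. The lowest left end is a simple pole, which we mark as $\infty$. Equivalently, $\Gamma$ has sheets $0,\dots,p$, and sheets $k-1$ and $k$ are glued along a finite union of intervals on the half-line $(-1)^{k-1}\lambda\ge0$, bounded for $k=1$.

\medskip
{\bf Proposition 7.} (a) A triple $(\Gamma,\lambda,\infty)$ belongs to a positive sequence of finite type if and only if it is the double of a slit strip.

(b) The solution (\ref{theta}) is positive if and only if its triple is such a double and $\cD_0$ has one point on each of $X_1,\dots,X_g$. The slits, these $g$ points and the orderings of $a_n$ and $b_n$ are arbitrary.

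\medskip
{\bf Proof.} Let $u$ be positive and of finite type. By Birkhoff's recurrence theorem, the shift on $\mathcal H$ has a recurrent point. By Proposition 6 we may replace $u$ by that point. So we assume $u_{n+n_j}\to u_n$ for all $n$, along some sequence $n_j\to\infty$.

\smallskip
\emph{Step 1. A monotone quantity.} Call $q\in\Gamma$ generic if $\lambda(q)\neq0,\infty$, the roots of $\chi(\lambda(q),\cdot)$ are simple, and all $r_n(q)$ are finite and non-real. The functions $r_n$ are nonconstant, so generic points are dense by Baire's theorem. At such a point put
$$V_n=\sum_{j=n-p}^{n-1}|\arg r_j|+|\arg(r_n-1)|,\qquad |\arg|\le\pi .$$
This is a complex analogue of the count of sign changes used by Mallet-Paret and Sell \cite{MPS}.

For non-real $r$ we have $|\arg(r-1)|-|\arg r|=|\arg(1-1/r)|$. Put $\alpha=r_{n-p}$ and $\beta=1-1/r_n$. By (\ref{rec}), $r_{n+1}-1=\alpha\beta\,u_{n+1}/u_n$. Since $u$ is positive,
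\begin{equation}\label{mono}
V_n-V_{n+1}=|\arg\alpha|+|\arg\beta|-|\arg\alpha\beta|\ge0 .
\end{equation}

Because $r_n-1=-xu_nf_{n-p}/f_n$, the number $V_n$ is a continuous function of the line spanned by $F_n(q)$. This is the eigenline of $M_n$ for the simple eigenvalue $\mu(q)$. Recurrence gives $M_{n+n_j}\to M_n$, so $V_{n+n_j}\to V_n$. Hence equality holds in (\ref{mono}) for every $n$.

Equality forces $\beta$ and $\alpha\beta$ into the same open half-plane. This means that $\im r_n$ and $\im r_{n+1}$ have the same sign. By density and the open mapping theorem, the sets
$$\Gamma_\pm=\{q:\pm\im r_n(q)>0\}$$
do not depend on $n$.

\smallskip
\emph{Step 2. The real structure.} Conjugation of the coefficients of series defines an antiholomorphic involution $\sigma$ of $\Gamma$, for which $\lambda$ and all $r_n$ are real. On $X=\Gamma\setminus(\Gamma_+\cup\Gamma_-)$ all $r_n$ are real or infinite. They generate $K$, since
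\begin{equation}\label{x}
-xu_0=r_{-p}\cdots r_{-1}(r_0-1).
\end{equation}
So they separate the points of $\Gamma$ outside a finite set, and $\sigma$ fixes all but finitely many points of $X$. The set $X=r_0^{-1}(\mathbb{RP}^1)$ has no isolated points, so it is exactly the fixed set of $\sigma$. The complement of the fixed set has at most two components. Thus $\Gamma_+$ is connected and $\Gamma$ is its double.

On $\Gamma_+$ define, with principal branches,
$$z=\log r_{-p}+\dots+\log r_{-1}+\log(r_0-1)-\log u_0 .$$
Then $e^z=-x$ by (\ref{x}), and $0<\im z<(p+1)\pi$.

\smallskip
\emph{Step 3. Both edges of the strip are approached.} At real points near $\infty$ with $x<0$ we have $r_{-p},\dots,r_0>1$. So $\im z$ takes arbitrarily small values.

For the upper edge, fix a real $x$ with $(-1)^px>0$ such that $\chi$ has simple roots and $f_{-p},\dots,f_1$ are finite and nonzero on the fibre over $x$. For a real solution $y_n$ of the first equation (\ref{rec}), the numbers $\hat y_n=(-1)^ny_n$ satisfy
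$$|x|u_n\hat y_{n-p}=\hat y_n+\hat y_{n+1}.$$
For each $k$, the solutions with $\hat y_n\ge0$ for $n\le k$ form a nonzero closed convex cone in a space of dimension $p+1$. These cones are nested, so their intersection $\mathcal C$ is nonzero. It contains no line.

By (\ref{Lax}), the operator $(My)_n=\sum_jm_{n,j}\lambda^jy_{n+pj}$ acts on solutions, with matrix $M_0$. On $\mathcal C$ we have $\hat y_{n+p}\le C|x|\hat y_n$, and the $m_{n,j}$ are bounded. So $M+C'$ preserves $\mathcal C$ for a large constant $C'$. By the Perron--Frobenius theorem for cones, $M$ has an eigenvector in $\mathcal C$. It is proportional to $f_n(q)$ for a point $q$ over $x$. At this point $r_{-p},\dots,r_0<0$. Hence $\im z\to(p+1)\pi$ as $q$ is approached from $\Gamma_+$.

\smallskip
\emph{Step 4. The map $z$ is injective.} Let $S_k=\{k\pi<\im z<(k+1)\pi\}$, $0\le k\le p$. Since $x$ is real on $X$, the set $z^{-1}(S_k)$ is a union of components of $\{\im x\ne0\}$. So $z$ is proper over $S_k$, of some degree $\nu_k$.

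Count the points of $\Gamma$ over a non-real value of $x$, reflecting those that lie in $\Gamma_-$. This gives $\nu_0+\dots+\nu_p=p+1$. By Step 3 and the connectedness of $\Gamma_+$, every $\nu_k\ge1$. Hence every $\nu_k=1$. Being open and injective over a dense set, $z$ is injective. It maps $\Gamma_+$ conformally onto a domain $\Sigma$ containing all $S_k$.

The boundary of $\Sigma$ is the image of $X$ with the zeros and poles of $\lambda$ removed. This set consists of finitely many arcs and circles. Each is mapped onto a nondegenerate interval of a line $\im z=k\pi$. No inner line is deleted entirely, since $\Sigma$ is connected. Finally, a half-neighbourhood of $\infty$ is mapped onto the far left part of $S_0$, so a left ray is deleted from the line $\im z=\pi$. This proves necessity in (a).

\smallskip
\emph{Step 5. Necessity in (b).} A nonsingular sequence is itself recurrent. Indeed, for each residue of $n$ modulo $p(p+1)$, formula (\ref{theta}) is an Abelian function of $Z_n$, and translations of the Jacobian are recurrent. So Steps 1--4 apply to $u$ without replacement.

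The function $r_0$ maps $\Gamma_+$ into the upper half-plane. It therefore has no critical points on $X$ and maps each oval onto $\mathbb{RP}^1$. In particular it has a pole on each of $X_1,\dots,X_g$. Its poles lie in $\cD_0+a_1$, where $a_1\in X_0$ and $\deg\cD_0=g$. So $\cD_0$ has exactly one point on each $X_i$, $i\ge1$.

\smallskip
\emph{Step 6. Sufficiency.} This is the usual M-curve argument, cf.\ \cite{Kr13,BCT}. Normalize the $\omega_i$ on the cycles $X_1,\dots,X_g$. Then the $\omega_i$ are real, and so are $U$ and the integrals of $\omega$ along $X_0$.

A nonzero real holomorphic differential has an even number of zeros on each oval and $2g-2$ zeros in all. So it cannot vanish on each of $X_1,\dots,X_g$. Thus the divisors in $X_1\times\dots\times X_g$ are nonspecial. The Abel map is a local diffeomorphism of this product into a translate of $\mathbb R^g/\mathbb Z^g$, hence it is onto. It follows that $\theta(Z_n+tU)\ne0$ for all $n$ and real $t$, and that $\cD_n$ keeps one point on each $X_i$, $i\ge1$.

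By (\ref{rec}) and (\ref{D}),
$$(r_n)=\cD_{n+1}+b_n-\cD_n-a_{n+1},\qquad (r_n-1)=\cD_{n-p}+\infty-\cD_n-a_{n+1}.$$
So $r_n$ is real, and on $X_0$ it takes the values $0,1,\infty$ only at the points $b_n,\infty,a_{n+1}$, respectively. Follow $X_0$ from the point $\infty$ along the lower edge of $\Sigma$, where $x<0$. All zeros of $\lambda$ are met before any $b_j$. On the arc ending at $a_{n+1}$ the function $r_n$ therefore goes from $1$ to infinity without passing through $0$ or $1$. So $r_n>1$ on this arc. Since $r_n=1-u_nx+O(x^2)$ and $u_n\ne0$, we conclude that $u_n>0$. This proves sufficiency in (b), and hence in (a). $\square$

\section*{Conclusions}

The manifold (\ref{gim}) extends the nonlinear Lax pair of \cite{HK} to the Bogoyavlensky chain of any order. The variables in its formal solution separate exactly when a higher symmetry is stationary. All such solutions with nonzero $u_n$ are given by (\ref{cauchy}), and the nonsingular ones by (\ref{theta}). For $p=1$ this settles the case of arbitrary $m$.

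Positivity alone forces a solution of this type to be global and bounded away from zero and infinity. It also forces the spectral curve to be the double of a slit strip, and every slit strip occurs. The nonsingular positive solutions are listed completely. For the singular ones, such as solitons on a finite-gap background, we have determined the curve and the form of the solution. We have not described which functionals $\ell_i$ in \S4.1 give positive solutions, and this question remains open.

\end{document}
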